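# A SHORT PROOF OF THE FORMULA FOR MAXIMUM LEAFAGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, McKee, and West proved that the largest leafage of an $n$-vertex chordal graph is the largest $k$ with $k\le\binom{n-k}{\lfloor (n-k)/2\rfloor}$, which equals $n-\lg n-\frac12\lg\lg n+O(1)$. We give a short proof. An optimal host tree with $k\ge3$ leaves yields an antichain of $k$ subsets of $n-k$ vertices, since a containment would let us save a leaf by moving one edge. The argument needs no elimination orderings, asteroidal sets, or chain decompositions. The same choice of host tree also gives a short proof of their theorem on claw-free chordal graphs.

## 1. INTRODUCTION

A *subtree representation* of a graph $G$ assigns to each vertex $v$ a nonempty subtree $f(v)$ of a *host tree* $T$, so that distinct vertices are adjacent exactly when their subtrees meet. The graphs with such a representation are the chordal graphs [2,4,13]. Lin, McKee, and West [9] defined the *leafage* $l(G)$ to be the least number of leaves in a host tree for $G$.

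Let $M(m)=\binom{m}{\lfloor m/2\rfloor}$. Theorem 5 of [9] states that the largest leafage on $n$ vertices is the largest $k$ with $k\le M(n-k)$. The upper bound there is obtained by constructing a host tree. The simplicial vertices are removed, and the remaining graph is represented by following a perfect elimination ordering. Dilworth's Theorem then splits the neighborhoods of the removed vertices into chains, a path is attached for each chain, and the surviving leaves are counted. This bounds $l(G)$ by the width of a poset, a result of independent interest that we neither use nor reprove. The lower bound in [9] goes through asteroidal sets. We know of no other proof of the formula.

We start instead from an optimal host tree and read off an antichain, looking only at the leaves and their neighbors. Sections 2 and 3 contain the entire proof. Section 4, which is not needed for it, treats claw-free graphs.

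The extremal graphs are those of [9], and both of our operations on host trees are familiar. Contracting a redundant edge appears in [9] and [3]. Attaching a leaf to any clique that contains its shared vertices is standard for clique trees; see Shibata [11] and Hara and Takemura [8]. Habib and Stacho [7] compute leafage in polynomial time by repeatedly rearranging a clique tree to remove leaves. Our contribution is the choice of the sets $A_x$ in Theorem 1, which makes a single move of a single leaf sufficient.

We need two classical facts. The *Helly property* says that pairwise intersecting subtrees of a tree share a node [5]. *Sperner's Theorem* [12], which is also used in [9], says that an *antichain* (a family of pairwise incomparable sets) of subsets of an $m$-set has at most $M(m)$ members. Lubell's proof [10] is brief: at least $m!/M(m)$ of the $m!$ orderings of the ground set have a given subset as an initial segment, and no ordering begins with two members of an antichain.

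We speak of *vertices* of $G$ and *nodes* of $T$, and we identify a subtree with its set of nodes. The *bag* at a node $x$ is $B(x)=\{v : x\in f(v)\}$. Thus bags placed on a tree represent $G$ when each vertex occupies a subtree and the pairs of vertices sharing a bag are exactly the edges of $G$.

## 2. FROM ANTICHAINS TO LEAVES

The lower bound follows by rooting the host tree at a suitable node.

**LEMMA 1.** *Let $A_1,\dots,A_k$ be an antichain of subsets of a set $C$, where $k\ge2$. Form $G$ from a clique on $C$ by adding vertices $v_1,\dots,v_k$ with $N(v_i)=A_i$. Then $G$ is chordal and $l(G)\ge k$.*

**Proof:** A star with bag $C$ at its center and bags $A_i\cup\{v_i\}$ at its leaves represents $G$, so $G$ is chordal.

Now consider any representation of $G$. By the Helly property, some node $r$ has $C\subseteq B(r)$. Root the host at $r$, and let $x_i$ be the node of $f(v_i)$ nearest to $r$. For $c\in A_i$, the subtree $f(c)$ contains $r$ and meets $f(v_i)$, so it contains the whole $r,x_i$-path. If $x_j$ were on this path for some $j\ne i$, then every $c\in A_i$ would be adjacent to $v_j$, giving $A_i\subseteq A_j$. Hence $x_1,\dots,x_k$ are distinct, and none is an ancestor of another. Descending from each of them as far as possible, we reach $k$ distinct leaves. ∎

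## 3. FROM LEAVES TO ANTICHAINS

Call a representation of $G$ *minimal* if its host has $l(G)$ leaves and, subject to this, as few nodes as possible.

**LEMMA 2.** *If $x$ and $y$ are adjacent nodes in a minimal representation, then some vertex lies in $B(x)-B(y)$. Its subtree is therefore confined to the component of $T-xy$ containing $x$.*

**Proof:** If $B(x)\subseteq B(y)$, contract $xy$ and give the merged node the bag $B(y)$. The result represents $G$ with fewer nodes and no more leaves. ∎

The next proof distinguishes two kinds of leaves. A leaf whose neighbor has degree at least 3 can be moved without creating a new leaf. A leaf whose neighbor has degree 2 comes with a second vertex, which is absent from the rest of the tree.

**THEOREM 1.** *If $G$ is a chordal graph with $n$ vertices and leafage $k\ge3$, then some set of $n-k$ vertices has an antichain of $k$ subsets.*

**Proof:** Fix a minimal representation. For each leaf $x$, let $x'$ be its neighbor; since $k\ge3$, the node $x'$ is not a leaf. Lemma 2 gives a vertex $v_x$ with $f(v_x)=\{x\}$. Let $W$ consist of the $n-k$ vertices not chosen in this way.

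Call a leaf $x$ *short* if $x'$ has degree at least 3, and *long* if $x'$ has degree 2. When $x$ is long, Lemma 2 applied to $x'$ and its other neighbor gives a vertex $w_x$ with $x'\in f(w_x)\subseteq\{x,x'\}$. Define

$$
A_x=\begin{cases} B(x)-\{v_x\} & \text{if $x$ is short,}\\ \{w_x\} & \text{if $x$ is long.}\end{cases}
$$

These sets lie in $W$, because each $v_y$ occurs only in $B(y)$. We observe that

$$
\text{if $x$ is long and $y$ is another leaf, then } w_x\notin A_y. \tag{1}
$$

Indeed, $A_y\subseteq B(y)\cup B(y')$, and $\{y,y'\}$ is disjoint from $\{x,x'\}$, since $y'=x'$ would make $T$ the path $x,x',y$.

Suppose that $A_x\subseteq A_y$ for distinct leaves $x,y$. By (1), $x$ is short. Moreover, $A_x\subseteq B(y)$. This is clear if $y$ is short, while if $y$ is long, then (1) gives $w_y\notin A_x$, so $A_x$ is empty.

Replace the edge $xx'$ with the edge $xy$, keeping all bags. Each vertex still occupies a subtree, since every vertex of $B(x)$ other than $v_x$ also lies in $B(y)$. Hence the new tree represents $G$. But $y$ is no longer a leaf, and $x'$ still has degree at least 2, so this tree has only $k-1$ leaves. This contradiction shows that the $k$ sets $A_x$ form an antichain. ∎

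**THEOREM 2.** (Lin, McKee, and West [9]) *For $n\ge4$, the largest leafage of an $n$-vertex chordal graph equals the largest integer $\kappa$ satisfying $\kappa\le M(n-\kappa)$. Furthermore, $\kappa=n-\lg n-\frac12\lg\lg n+O(1)$.*

**Proof:** Since $n\ge4$, we have $\kappa\ge2$. If an $n$-vertex chordal graph has leafage $k\ge3$, then Theorem 1 and Sperner's Theorem give $k\le M(n-k)$, so $k\le\kappa$. For equality, let $m=n-\kappa$, and apply Lemma 1 to $\kappa$ distinct $\lfloor m/2\rfloor$-subsets of an $m$-set.

The choice of $\kappa$ gives

$$M(m-1)+m-1<n\le M(m)+m.$$

By Stirling's formula, both bounds are $\Theta(2^m/\sqrt m)$, so $\lg n=m-\frac12\lg m+O(1)$. This implies $\lg m=\lg\lg n+O(1)$, and hence $m=\lg n+\frac12\lg\lg n+O(1)$. ∎

**REMARK 1.** The condition $n\ge4$ is left implicit in [9], but it is necessary. For $n\in\{2,3\}$ the formula gives 1, whereas the maximum is 2: all these graphs are interval graphs, and two nonadjacent vertices force two leaves. For $n=1$ the value depends only on whether an isolated node counts as a leaf. The extremal graphs above are connected, so Theorem 2 also holds within connected chordal graphs.

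## 4. CLAW-FREE GRAPHS

Lemma 2 also yields Theorem 11 of [9]. A graph is *claw-free* if it has no induced $K_{1,3}$. The *proper leafage* $l^*(G)$ is the least number of host leaves among representations in which no subtree properly contains another. An independent set is *asteroidal* if any two of its members are joined by a path avoiding the neighborhood of any prescribed third member, and $a(G)$ is the largest size of such a set. A vertex $v$ is a *modified extreme point* (MEP) if its closed neighborhood $N[v]$ is a clique and all components of $G-N[v]$ have the same set of neighbors in $N[v]$. Vertices $u,v$ are *equivalent* if $N[u]=N[v]$.

The first part of the proof below adapts to trees the way Bogart and West [1] remove containments among intervals. The last paragraph is essentially the asteroidal bound of [9]. Grußien [6] gives a fuller description of the clique trees of these graphs. Connectedness is needed for the second statement, as three isolated vertices show.

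**THEOREM 3.** (Lin, McKee, and West [9]) *If a claw-free chordal graph $G$ is not a clique, then $l^*(G)=l(G)$. If $G$ is also connected, then this value equals both $a(G)$ and the number of inequivalent MEP's.*

**Proof:** Fix a minimal representation, with $t$ nodes and $k=l(G)\ge2$ leaves. For adjacent nodes $x,y$, choose $p(x,y)\in B(x)-B(y)$. Form $T^+$ by attaching to each leaf of $T$ a new node with an empty bag.

We claim that if $f(u)\subsetneq f(v)$, then some edge of $T^+$ joins a node of $f(u)$ to a node outside $f(v)$. If not, then $f(u)$ contains no leaf of $T$. Hence two edges $x_1y_1,x_2y_2$ of $T$ leave $f(u)$, with $y_1,y_2\in f(v)-f(u)$. Now $u$, $p(y_1,x_1)$, and $p(y_2,x_2)$ form a claw with center $v$.

Subdivide each edge of $T^+$ into a path of length $2t$, letting each subtree keep the paths that replace its own edges. Extend each $f(u)$ by $t-|f(u)|$ steps along every path leaving it, where $|f(u)|$ counts its original nodes. No extension reaches the middle of a path, so we still represent $G$. A proper containment between new subtrees would require $f(u)\subsetneq f(v)$. In that case the subtree for $u$ extends farther than the subtree for $v$ along the edge given by the claim. Thus $l^*(G)=k$.

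Now let $G$ be connected. All bags are nonempty by Lemma 2, so bags at adjacent nodes intersect. Let $x$ be a leaf, and choose $v_x$ with $f(v_x)=\{x\}$, so that $N[v_x]=B(x)$.

Suppose that $B(y)\cap B(z)\subseteq B(x)$ for an edge $yz$ of $T-x$, with $y$ nearer to $x$. Let $y^-$ be the neighbor of $y$ toward $x$. The vertex $p(y,y^-)$ is not in $B(x)$, and hence it is not in $B(z)$. Thus $v_x$, $p(y,y^-)$, and $p(z,y)$ form a claw centered at any vertex of $B(y)\cap B(z)$, which is impossible. Therefore the cliques $B(y)-B(x)$ overlap along every edge of $T-x$, and $G-N[v_x]$ is connected. It follows that the $k$ vertices $v_x$ are inequivalent MEP's and form an asteroidal set.

Conversely, let $v$ be an MEP. By the Helly property, $N[v]=B(x)$ for some node $x$. If $x$ has two neighbors $y,z$, then $p(y,x)$ and $p(z,x)$ lie in different components of $G-N[v]$. A vertex $c\in B(x)\cap B(y)$ has a neighbor in the first component and hence also in the second. These two neighbors and $v$ form a claw with center $c$. Thus $x$ is a leaf, and $v$ is equivalent to $v_x$.

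Finally, given an asteroidal set with at least three members, choose one node from the subtree of each member. None of these nodes lies between two others, because a path avoiding $N[s]$ gives a connected union of subtrees that misses $f(s)$. The chosen nodes are therefore the leaves of the smallest subtree containing them. A subtree of $T$ has at most $k$ leaves, so $a(G)\le k$. ∎
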